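# Optimality of the symmetry splitting in the stability analysis of bushes of modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near a bush of modes, the linearized equations of a system with discrete symmetry split into subsystems determined by the symmetry group of the bush. Chechin and Zhukov showed that for a bush of period $m$ in a monoatomic chain these subsystems have at most $m$ degrees of freedom. We prove a converse that also covers time-dependent changes of variables. A general theorem gives algebraic conditions under which a subsystem with $n$ degrees of freedom has, along almost every trajectory, a differential Galois group with identity component $Sp(2n)$ or $SL(2n)$. Such a subsystem cannot be split by algebraic operations, quadratures, or solutions of linear equations of lower order. We verify the conditions for every nonlinear polynomial Fermi-Pasta-Ulam chain, every dihedral bush of dimension at least two, and all but finitely many wave numbers. Thus the bound $m$ is exact. For cubic forces and bushes containing the $\pi$-mode, we find the group for every chain length and every nonreal Bloch multiplier.

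## I. Introduction

Let a mechanical system have a finite symmetry group $G_0$. The configurations fixed by a subgroup $G$ form an invariant manifold, the *bush of modes* B$[G]$ [1]. Motion in a one-dimensional vibrational bush is periodic. In bushes of higher dimension it may be quasiperiodic or chaotic, and Floquet theory is unavailable. For these bushes it is especially important to know how far the stability problem can be simplified.

Chechin and Zhukov [2] proved that the Jacobi matrix on B$[G]$ commutes with $G$. By Wigner's theorem the linearized system then splits into independent subsystems, which we call *Wigner blocks*. They also proved that, for a bush of period $m$ in a chain, each block has at most $m$ degrees of freedom. Bushes in Fermi-Pasta-Ulam (FPU) chains and their stability are studied in [3–5].

The same splitting was later used for cluster synchronization [6]. Zhang and Motter [7] showed that it need not be the finest one, and gave an algorithm for the finest simultaneous block diagonalization of given matrices. Block triangular forms are treated in [8]. These results concern *constant* changes of variables. They leave open whether a transformation that follows the motion can do better.

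This is a question of differential Galois theory. In mechanics that theory is usually applied along special solutions lying on algebraic curves, in order to prove nonintegrability [9–12]. Along the rectilinear solutions of a homogeneous potential, however, the linearized equations separate completely. We need the Galois group along a typical trajectory, which is not known explicitly.

In this paper we compute that group by deforming a rectilinear solution. Three ideas are borrowed: Yoshida's hypergeometric reduction [9]; the use of higher variations and specialization to obtain lower bounds for Galois groupoids, due to Casale and Weil [13] and Casale and Davy [14]; and the detection of unipotent Galois elements through inhomogeneous equations [15]. To our knowledge, the resulting criterion and the optimality of the Wigner splitting under time-dependent transformations are new.

Section II contains examples and definitions. In Sec. III we prove the general theorem and apply it to arbitrary finite symmetry groups. In Sec. IV we prove that the bound $m$ is exact. Section V gives explicit results for the FPU-$\alpha$ and FPU-$\beta$ chains.

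## II. Some simple examples

### A. FPU chains and their bushes

Consider the chain
$$\ddot x_j=f(r_j)-f(r_{j-1}),\qquad r_j=x_{j+1}-x_j,\qquad x_{j+N}=x_j, \tag{1}$$
with fixed center of mass. The force $f$ is a real polynomial of degree $k-1\ge2$. The equations are invariant under the dihedral group $D_N$ generated by the shift $\hat a$ and the inversion $\hat\imath$.

A subgroup of $D_N$ with translational part $[\hat a^m]$ defines the bush
$$r_{j+m}=r_j,\qquad r_1+\dots+r_m=0. \tag{2}$$
If the subgroup contains a reflection, there is the further condition
$$r_j=r_{s-j} \tag{3}$$
for some integer $s$, and we speak of a *mirror bush*. For B$[\hat a^m,\hat\imath]$ one has $s=0$.

The equalities between the $r_j$ divide the bonds into *classes*. The dimension $d$ of the bush is the number of classes minus one. The only one-dimensional bushes are B$[\hat a^2,\hat\imath]$, B$[\hat a^3,\hat\imath]$, B$[\hat a^4,\hat a\hat\imath]$ and their translates. If $d\ge2$, then $m\ge3$.

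Let $\gamma^{N/m}=1$. Perturbations with $\delta_{j+m}=\gamma\delta_j$ obey
$$\ddot\delta=-D^\dagger\operatorname{diag}\big(f'(r_j(t))\big)D\,\delta,\qquad (D\delta)_j=\delta_{j+1}-\delta_j. \tag{4}$$
These are the $m$-dimensional blocks of [2].

### B. A block that can be simplified further

Take the FPU-$\beta$ force $f(r)=r+r^3$ and the bush B$[\hat a^3]$. On the plane $x_1+x_2+x_3=0$ the potential energy per cell is
$$\tfrac32\varrho^2+\tfrac98\varrho^4,\qquad \varrho^2=x_1^2+x_2^2+x_3^2.$$
Apart from translations, the block $\gamma=1$ is the linearization of this central force problem. Along a nonradial trajectory the principal axes of the Jacobi matrix rotate, so no constant change of coordinates decouples the two equations.

Nevertheless, polar coordinates make the block triangular. The variation of the angular momentum is constant, and the homogeneous radial equation has the solution $\dot\varrho$. Everything else follows by quadratures. Thus a block that is irreducible under constant transformations may still be solvable in terms of the motion.

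### C. Time-dependent splitting

Some restriction on transformations is necessary, since the fundamental matrix itself trivializes any linear system. Given a trajectory $x(t)$, we start from the differential field
$$K=\mathbb C\big(x(t),\dot x(t)\big).$$
An extension of $K$, without new constants, is *$n$-admissible* if it is obtained by finitely many steps, each of which adjoins one of the following:

- an algebraic function;
- a primitive;
- the solutions of a homogeneous first-order linear system with fewer than $2n$ unknowns.

For example, explicit time dependence, exponentials, instantaneous normal coordinates and the solutions of all Wigner blocks with fewer than $n$ degrees of freedom are allowed.

A block with $n$ degrees of freedom is *unsplittable* if no invertible linear change of its $2n$ phase variables, with coefficients in an $n$-admissible extension, makes it block triangular.

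For a linear system over $K$, let $\mathcal G$ be its differential Galois group and $\mathcal G^\circ$ the identity component. All groups below are complex. We use the following known facts.

**(F1)** The group over the algebraic closure $\bar K$ is $\mathcal G^\circ$. Invariant subspaces, defined over a given field, of the system or of its symmetric or exterior square correspond to subspaces of solutions stable under the Galois group over that field [16].

**(F2)** Passing to a Picard–Vessiot extension with group $\Gamma$ replaces $\mathcal G$ by a normal subgroup, and the quotient is a quotient of $\Gamma$ [16]. In particular, a semisimple $\mathcal G^\circ$ is unchanged by *Liouvillian* extensions, which are built from algebraic functions, primitives and exponentials of primitives.

**(F3)** Suppose several systems of order two each have group $SL(2)$, and none is isomorphic to the tensor product of another with a system of order one. Then their direct sum has group $SL(2)\times\dots\times SL(2)$ [17].

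**(F4)** A connected algebraic subgroup of $SL(2n)$ acting irreducibly on $\operatorname{Sym}^2\mathbb C^{2n}$ is $SL(2n)$ or a conjugate of $Sp(2n)$ [18].

**(F5)** If $k\ge3$ and $30\Theta\notin\mathbb Z$, the hypergeometric equation with exponent differences $1/k$, $1/2$, $\Theta/2k$ has nonsolvable $\mathcal G^\circ$. This follows from Kimura's list [19].

## III. The general theorem and its consequences

Write the equations of a bush and of one Wigner block as
$$\ddot x=F(x),\quad x\in\mathbb C^d;\qquad\qquad \ddot y=J(x)\,y,\quad y\in\mathbb C^n. \tag{5}$$
Here $F$ is a polynomial of degree $k-1\ge2$, and $J$ has degree at most $k-2$. The forces need not have a potential. Let $F_0$ and $J_0$ be the homogeneous parts of degrees $k-1$ and $k-2$.

Let $\Bbbk$ be the algebraic closure of the field generated over $\mathbb Q$ by the coefficients of $F$ and $J$. A trajectory is *generic* if its $2d$ initial data are algebraically independent over $\Bbbk$. Since $\Bbbk$ is countable, almost every real initial condition is generic. No restriction is placed on the amplitude.

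Suppose that $c\in\mathbb C^d\setminus\{0\}$ satisfies
$$F_0(c)=-c. \tag{6}$$
Such a vector is called a *Darboux point*. Put
$$A=-\frac{\partial F_0}{\partial x}(c),\qquad B=-J_0(c),\qquad C(\xi)=\frac{d}{d\varepsilon}J_0(c+\varepsilon\xi)\Big|_{\varepsilon=0}.$$
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $B$, and $\mu_1,\dots,\mu_d$ those of $A$. Define, up to sign,
$$\Theta_a=\sqrt{(k-2)^2+8k\lambda_a},\qquad \vartheta_l=\sqrt{(k-2)^2+8k\mu_l}. \tag{7}$$

**Theorem 1.** *Assume that*

*(H1) none of the numbers $30\Theta_a$, $\Theta_a\pm\vartheta_l$, $\Theta_a\pm\Theta_b$, $\Theta_a\pm\Theta_b\pm\vartheta_l$ $(a\ne b)$ is an integer;*

*(H2) the matrices $C(\xi)$, $\xi\in\mathbb C^d$, have no common invariant subspace other than $0$ and $\mathbb C^n$.*

*Then along every generic trajectory the block $\ddot y=J(x(t))y$ has $\mathcal G^\circ=Sp(2n)$ or $SL(2n)$, and it is unsplittable.*

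**Proof.** By (H1), the $\lambda_a$ are distinct. Let $\ell_{ab}(\xi)$ be the entries of $C(\xi)$ in an eigenbasis of $B$. We shall show that the symmetric square of the block is irreducible over $\bar K$.

*Step 1. Replacing the trajectory by a formal one.*

Primes denote derivatives with respect to a new time $\tau$. Let
$$\varphi''=-\varphi^{k-1},\qquad \varphi'^2=\tfrac2k(1-\varphi^k),\qquad \varphi(0)=1, \tag{8}$$
and put $K_0=\mathbb C(\varphi,\varphi')$. Let $U$ be the solution space of
$$\xi''=-\varphi^{k-2}A\xi, \tag{9}$$
and let $K_1$ be its Picard–Vessiot field over $K_0$. Fix any $\xi\in U$.

The substitution $x=\varepsilon^{-2}X$, $t=\varepsilon^{k-2}\tau$ turns (5) into
$$X''=F_0(X)+O(\varepsilon^2),\qquad y''=\big[J_0(X)+O(\varepsilon^2)\big]y.$$
Take a formal solution
$$X=c\varphi+\varepsilon\xi+\varepsilon^2\xi_2+\cdots$$
whose $2d$ initial data are algebraically independent over $\mathbb C(\varepsilon)$. This is possible because their terms of order two and higher are arbitrary, and $\mathbb C((\varepsilon))$ has infinite transcendence degree over $\mathbb C(\varepsilon)$.

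Each $\xi_i$ solves an inhomogeneous version of (9). It therefore lies in a tower of primitives over $K_1$. Let $K_2$ be the algebraic closure of the union of these towers. Let $L$ be the field of Puiseux series in $\varepsilon$ over $K_2$, differentiated termwise. It is algebraically closed.

The field $\mathbb P$ of Puiseux series over $\mathbb C$ is also algebraically closed, and it has the same transcendence degree over $\Bbbk$ as $\mathbb C$. Hence there is a $\Bbbk$-isomorphism $\mathbb C\to\mathbb P$ taking the initial data of our generic trajectory to $\varepsilon^{-2}X(0)$, $\varepsilon^{-k}X'(0)$.

Apply this isomorphism to Taylor coefficients in $t$. Those of $x(t)$ are polynomials over $\Bbbk$ in the initial data, so $\mathbb C[x,\dot x]$ is mapped isomorphically onto $\mathbb P[X,X']$. Collecting powers of $\varepsilon$ embeds this ring in $L$. We obtain an embedding $\bar K\to L$ that respects derivations up to the constant factor $\varepsilon^{k-2}$.

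It is therefore enough to prove irreducibility over $L$. In the eigenbasis of $B$, with variables ordered as $y_1,y_1',\dots,y_n,y_n'$, the block becomes $Y'=MY$, where
$$M=\operatorname{diag}(M_1,\dots,M_n)+\varepsilon M^{(1)}+O(\varepsilon^2), \tag{10}$$
$$M_a=\begin{pmatrix}0&1\\-\lambda_a\varphi^{k-2}&0\end{pmatrix},\qquad M^{(1)}_{ab}=\varphi^{k-3}\ell_{ab}(\xi)E,\qquad E=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$

*Step 2. The group at $\varepsilon=0$.*

Consider the scalar equation $u''=-\lambda\varphi^{k-2}u$, and define $\Theta$ from $\lambda$ as in (7). Put $h=\varphi'/\varphi$ and $\partial=\varphi\,d/d\varphi$, so that $u'=h\,\partial u$. At a point at infinity of the curve (8), the equation reads
$$\partial^2u+\big(\tfrac{k-2}2+o(1)\big)\partial u=\big(\tfrac{k\lambda}2+o(1)\big)u.$$
Its exponents with respect to $\varphi$ are
$$e=(2-k\pm\Theta)/4. \tag{11}$$
In the variable $\varphi^k$ the equation is hypergeometric, with exponent differences $1/k$, $1/2$, $\Theta/2k$ [9,10]. By (F5), its group over $K_0$ is $SL(2)$ for each $\lambda=\lambda_a$.

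Suppose two such equations differ by a tensor factor of order one. Then their monodromies at infinity have the same ratio of eigenvalues, up to inversion. The local parameter there is $\varphi^{-1}$ or $\varphi^{-1/2}$, so the sum or difference of the two numbers $\Theta$ is an integer. By (H1) this does not happen for a pair $\lambda_a,\lambda_b$ or a pair $\lambda_a,\mu_l$.

Among the scalar equations with $\lambda=\mu_l$, consider those with group $SL(2)$, and choose one from each class modulo factors of order one. The other equations are solvable in a Liouvillian extension of the field generated by the chosen ones. Putting $A$ in triangular form shows that $K_2$ lies in a union of such extensions.

By (F3) and (F2), the system $Y'=\operatorname{diag}(M_a)Y$ therefore has Galois group
$$S=SL(2)^n$$
over $K_2$. Let $Y_0=\operatorname{diag}(Y_1,\dots,Y_n)$ be a fundamental matrix with $\det Y_a=1$. Write $\mathbb C^{2n}=W_1\oplus\dots\oplus W_n$ for the corresponding representation of $S$.

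*Step 3. The coupling integrals.*

For $a\ne b$ and a linear form $\ell$ on $\mathbb C^d$, consider the matrix equation
$$T'=M_aT-TM_b+\varphi^{k-3}\ell(\xi)E. \tag{12}$$
The homogeneous solutions are $Y_aPY_b^{-1}$ with constant $P$. None of them except zero is fixed by $S$, so (12) has at most one solution over $K_2$.

Let $U_{ab}(\ell)$ be the set of $\xi\in U$ for which (12) has a solution over $K_1$. It is a linear subspace stable under $\operatorname{Gal}(K_1/K_0)$.

**Claim A.** *If $\ell\ne0$, then $U_{ab}(\ell)\ne U$.*

Suppose that $U_{ab}(\ell)=U$. By uniqueness, the solution $T$ depends on $\xi$ linearly and Galois equivariantly. Hence it is a linear form in $(\xi,\xi')$ with coefficients in $K_0$.

Let $u$ and $w$ solve the scalar equations with $\lambda_a$ and $\lambda_b$. The determinant $\Phi$ of the two columns $(u,u')^{\mathsf T}$ and $T(w,w')^{\mathsf T}$ is a trilinear form in $(u,u')$, $(w,w')$, $(\xi,\xi')$ over $K_0$. It satisfies
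$$\Phi'=\varphi^{k-3}\ell(\xi)\,uw \tag{13}$$
for all $u,w,\xi$. Thus its coefficients obey an inhomogeneous linear system whose coefficients are polynomials in $\varphi$. They have no poles at finite points of the curve (8), since $\tau$ is a local coordinate at each such point.

At a point at infinity, express $\Phi$ through $(u,\partial u)$, $(w,\partial w)$, $(\xi,\partial\xi)$, and let $\hat\Phi$ be the vector of coefficients. Since $h$ has order $\varphi^{k/2-1}$, equation (13) gives
$$\partial\hat\Phi+\big(H+o(1)\big)\hat\Phi=O(\varphi^{k/2-2}).$$
The eigenvalues of the constant matrix $H$ are sums of three exponents (11), belonging to $\lambda_a$, $\lambda_b$ and some $\mu_l$.

If $\hat\Phi$ had leading order $\varphi^p$ with $p>k/2-2$, then $-p$ would be an eigenvalue of $H$. Since $2p\in\mathbb Z$, this contradicts (H1). Hence $\hat\Phi=O(\varphi^{k/2-2})$.

Returning to the original variables divides a coefficient by $h$ once for each derivative. Every coefficient of a term containing $u'$, $w'$ or $\xi'$ is therefore $O(\varphi^{-1})$ at each point at infinity. It has no poles, so it vanishes identically.

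Thus $\Phi=b(\xi)uw$ for a linear form $b$ over $K_0$. The coefficient of $u'w$ in (13) now gives $b=0$, and so $\ell=0$. This proves Claim A.

**Claim B.** *If $\varphi^{k-3}\ell(\xi)Y_a^{-1}EY_b$ has a primitive over $K_2(Y_0)$, then $\xi\in U_{ab}(\ell)$.*

Let $I$ be such a primitive. The solutions of (12) over $K_2(Y_0)$ are $Y_a(I+P)Y_b^{-1}$ with constant $P$. They form an affine space on which $S$ acts algebraically. Since $S$ is reductive, it has a fixed point, which is a solution over $K_2$.

This solution lies in a finite algebraic extension of a finite tower of primitives over $K_1$. The normalized trace removes the algebraic extension. If $\theta$ is the last transcendental primitive in the tower, uniqueness shows that the solution is fixed by the automorphism $\theta\mapsto\theta+1$. Hence it does not involve $\theta$. Descending the tower proves Claim B.

*Step 4. Limits of invariant subspaces.*

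Let $Z$ be a primitive of $Y_0^{-1}M^{(1)}Y_0$, and let $K_3=K_2(Y_0,Z)$ be the resulting Picard–Vessiot extension. Let $\mathcal N$ be the subgroup of its Galois group that fixes $Y_0$. Its fixed field is $K_2(Y_0)$. Each $\sigma\in\mathcal N$ acts by $Z\mapsto Z+\nu_\sigma$ with a constant matrix $\nu_\sigma$.

Let $\rho$ be the symmetric or the exterior square, and $d\rho$ the associated Lie algebra representation.

**Claim C.** *If the system with matrix $d\rho(M)$ has an invariant subspace over $L$, then there is a complex subspace of the same dimension that is stable under $\rho(S)$ and under all $d\rho(\nu_\sigma)$.*

Choose a basis matrix $V$ of the invariant subspace. Normalizing a maximal minor of least order in $\varepsilon$, we may assume that $V$ has no negative powers and has full rank at $\varepsilon=0$. Invariance means that $V'=d\rho(M)V+VR$ for some matrix $R$.

Put $Y=Y_0(1+\varepsilon Z)$. Then $Y'=MY+O(\varepsilon^2)$. After reordering rows, the span of $\rho(Y)^{-1}V$ has a basis $\binom{1}{Q}$ with no negative powers, and
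$$\binom{0}{Q'}=\binom{1}{Q}\tilde R+O(\varepsilon^2)$$
for some $\tilde R$. The upper rows give $\tilde R=O(\varepsilon^2)$, so $Q'=O(\varepsilon^2)$. All coefficients of $Q$ of order less than two are therefore complex constants. Let $Q_0$ be the constant term.

Let the Galois group of $K_3/K_2$ act on the coefficients of series. It fixes $V$, and it fixes $Q$ modulo $\varepsilon^2$. Every $g\in S$ is realized as $Y_0\mapsto Y_0g$. Setting $\varepsilon=0$ shows that the span of $\binom{1}{Q_0}$ is stable under $\rho(S)$.

An element $\sigma\in\mathcal N$ sends $Y$ to $Y(1+\varepsilon\nu_\sigma)+O(\varepsilon^2)$. Hence $1-\varepsilon\,d\rho(\nu_\sigma)$ preserves the span of $\binom1Q$ modulo $\varepsilon^2$, which means that
$$\varepsilon\,(-Q,\;1)\,d\rho(\nu_\sigma)\binom1Q=O(\varepsilon^2).$$
Dividing by $\varepsilon$ and setting $\varepsilon=0$ proves Claim C.

*Step 5. Completion of the proof.*

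Draw an arrow $b\to a$ whenever $a\ne b$ and the form $\ell_{ab}$ is nonzero. The eigenvectors reachable from a given vertex span a subspace invariant under all $C(\xi)$. By (H2), every vertex can be reached from every other.

By Claim A, we can choose $\xi$ outside the finitely many subspaces $U_{ab}(\ell_{ab})$ attached to arrows. By Claim B, the corresponding blocks $Z_{ab}$ are not defined over $K_2(Y_0)$. Thus for each arrow there is $\nu=\nu_\sigma$ whose block $\nu_{ab}:W_b\to W_a$ is nonzero.

The symmetric square of $\mathbb C^{2n}$ is the sum of the products $W_bW_{b'}$, $b\le b'$. These are pairwise inequivalent irreducible representations of $S$. A subspace given by Claim C is therefore a sum of some of them.

Suppose that it contains $W_bW_{b'}$ and that $b\to a$. Choose $v\in W_b$ with $\nu_{ab}v\ne0$, and a nonzero $v'\in W_{b'}$, taking $v'=v$ if $b'=b$. The component of $d\rho(\nu)(vv')$ in $W_aW_{b'}$ is $(\nu_{ab}v)v'$, or twice this vector if $b'=b$. Hence the subspace contains $W_aW_{b'}$. Following the arrows, we obtain all summands.

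The symmetric square is thus irreducible over $L$, and so over $\bar K$. The first-order form of the block is traceless, so $\mathcal G\subset SL(2n)$. Facts (F1) and (F4) give $\mathcal G^\circ=Sp(2n)$ or $SL(2n)$.

The Lie algebras of these groups are simple and have no nontrivial representation of dimension less than $2n$. By Levi's theorem they are not quotients of a Lie algebra of smaller matrices. By (F2), no $n$-admissible extension changes $\mathcal G^\circ$. The block is therefore unsplittable. ∎

*Remark.* Mixing different Wigner blocks does not help. By the Jordan–Hölder theorem, any block triangular form of the full linearized system over an $n$-admissible extension has a diagonal block of order at least $2n$.

### Consequence of Theorem 1

**Corollary 1.** *Let $G_0$ be a finite group of orthogonal matrices. Let* B$[G]$ *be a bush of dimension $d\ge2$, with $G$ its full pointwise stabilizer, and suppose that no element of $G_0$ acts on the bush as $-1$. Let $k\ge4|G_0|$. Then, for almost every real $G_0$-invariant polynomial potential of degree $k$, the conclusion of Theorem 1 holds for every Wigner block belonging to a nontrivial irreducible representation of $G$ of real or complex type.*

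**Proof.** Only the homogeneous part $V_0$ of degree $k$ matters. Let $\mathcal O$ be the set of vectors $c$ in the complexified bush such that $gc\in\mathbb Cc$ only for $g\in G$. By hypothesis it is a nonempty Zariski open set.

Forms of degree at least $4p-1$ can have arbitrary 3-jets at $p$ distinct projective points. Averaging over $G_0$ shows that the 3-jet of an invariant form at $c\in\mathcal O$ is restricted only by $G$-invariance and Euler's identity.

The pairs $(V_0,c)$ with $\nabla V_0(c)=c$ therefore form an affine bundle over $\mathcal O$. It is irreducible, and its dimension equals that of the space of invariant forms.

Take orthonormal real vectors $c\in\mathcal O$ and $e$ in the bush. For $z\perp c$, prescribe
$$V_0(c+z)=\tfrac1k+\tfrac12\langle z,H_1z\rangle+\langle e,z\rangle\langle z,H_2z\rangle+O(|z|^4).$$
Here $H_1,H_2$ are symmetric and commute with $G$, and $H_2$ vanishes on the bush. On the given block they are arbitrary real symmetric or Hermitian matrices, according to the type of the representation.

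Choose generic eigenvalues for $H_1$, and choose $H_2$ with no zero entries in the eigenbasis of the block. Then (H1) and (H2) hold. Also $A-1$ is invertible, so $c$ persists under perturbation of $V_0$. Hence the bundle projects onto a set containing a nonempty Zariski open set of forms.

The pairs violating (H1) or (H2) lie in countably many proper subvarieties of the bundle. Their projections have smaller dimension and meet the real forms in a null set. ∎

## IV. Optimality of the splitting in monoatomic chains

### A. Setting up the problem and Theorem 2

A chain potential is far from generic, so Corollary 1 does not apply to it. Nevertheless, the following result holds for every nonlinear polynomial force.

**Theorem 2.** *Let $f$ have degree $k-1\ge2$. Consider a bush (2), with or without (3), of dimension $d\ge2$. There is a finite set $\mathcal E$, depending only on $k$ and the pattern of the bush, with the following property. For every root of unity $\gamma\notin\mathcal E$ and every generic trajectory, the block (4) has $\mathcal G^\circ=Sp(2m)$ or $SL(2m)$ and is unsplittable. For a mirror bush the group is $Sp(2m)$.*

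**Corollary 2.** *In a chain of any length $N$ divisible by $m$, at least $N/m-|\mathcal E|$ of the $N/m$ blocks are unsplittable. In particular, the bound $m$ of [2] is exact for all sufficiently long chains.*

The set of generic trajectories does not depend on $N$, because $\Bbbk$ contains all roots of unity. Before proving the theorem we construct suitable Darboux points.

### B. Darboux points with all bonds deformed

**Lemma 1.** *Every bush with $d\ge2$ contains a real configuration whose bond deformations $c_j$ are all nonzero and satisfy*
$$2c_j^{k-1}-c_{j+1}^{k-1}-c_{j-1}^{k-1}=\chi c_j,\qquad\chi\ne0. \tag{14}$$

**Proof.** Suppose that $\sum r_j^k$ does not vanish identically on a bush. Maximize its absolute value on the unit sphere $\sum x_j^2=1$ of that bush. The gradient is tangent to the bush by symmetry, so the Lagrange condition gives (14). Euler's identity gives $\chi\ne0$.

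Let $k$ be odd. There are at least three classes of bonds. Eliminate the deformation of one class by (2). The mixed derivative of $\sum r_j^k$ with respect to two other classes is then nonzero, so the construction applies. If $c_j=0$, then (14) forces $c_{j\pm1}=0$, because $k-1$ is even. This would give $c=0$.

Let $k$ be even, and suppose that $m$ has an odd divisor $m'\ge3$. Apply the construction to a mirror bush of period $m'$ contained in the given bush. Suppose that $c_l=0$. Then $c_{l+1}=-c_{l-1}$, and the recurrence (14) gives $c_j=-c_{2l-j}$ for all $j$. Together with (3), this implies $c_{j+2l-s}=-c_j$. Iterating $m'$ times gives $c=-c$, a contradiction.

Finally, let $k$ be even and let $m\ge4$ be a power of two. The patterns $(1,-1,1,-1)$ and $(1,1,-1,-1)$ satisfy (14) with $\chi=4$ and $\chi=2$, respectively. The first satisfies (3) for even $s$. A translate of the second does so for odd $s$. ∎

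### C. Proof of Theorem 2

A complex multiple of the configuration in Lemma 1 satisfies (6). For this Darboux point,
$$B=\frac{k-1}{\chi}\,D^\dagger\operatorname{diag}(c_j^{k-2})D,\qquad C(\xi)=\text{const}\cdot D^\dagger\operatorname{diag}(c_j^{k-3}\xi_j)D. \tag{15}$$
Here $\xi_j$ are the bond deformations of a vector in the bush, and the constant is nonzero. The matrix $A$ is the restriction to the bush of $B$ at $\gamma=1$.

*Condition (H2) holds for all $\gamma\ne\pm1$.* For these $\gamma$ the matrix $D$ is invertible. Let $\mathcal V\ne0$ be invariant under all $C(\xi)$. It is then invariant under the invertible matrix $C(c)$ and under $C(c)^{-1}C(\xi)$. Hence $D\mathcal V$ is invariant under all matrices $\operatorname{diag}(\xi_j/c_j)$.

Since $d\ge2$, the values of $\xi$ on any two classes can be chosen independently. These matrices therefore separate the classes. Together with the identity, they generate all diagonal matrices that are constant on classes. In particular, $D\mathcal V$ is invariant under $\operatorname{diag}(c_j^{k-2})$. The invariance of $\mathcal V$ under $C(c)$ now shows that $D\mathcal V$ is invariant under $DD^\dagger$.

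The eigenvectors of $DD^\dagger$ are the waves $\zeta^j$ with $\zeta^m=\gamma$. Their eigenvalues $2-\zeta-\zeta^{-1}$ are distinct because $\gamma^2\ne1$. Thus $D\mathcal V$ is spanned by some of these waves.

The function $\cos[2\pi(j-s/2)/m]$ is constant on classes, with $s$ arbitrary if there is no mirror. Multiplication by it couples the wave $\zeta$ to both waves $\zeta e^{\pm2\pi i/m}$. Hence $D\mathcal V$ contains all the waves, which proves (H2).

*Condition (H1) fails for only finitely many $\gamma$ on the unit circle.* The matrix $B$ is cyclic tridiagonal with nonzero off-diagonal entries. Therefore
$$\det(\lambda-B)=P(\lambda)-b_0(\gamma+\gamma^{-1}), \tag{16}$$
where $P$ is a polynomial of degree $m$ independent of $\gamma$, and $b_0\ne0$. A given number is thus an eigenvalue for at most two values of $\gamma$.

For $|\gamma|=1$ the $\Theta_a$ are bounded, and the $\vartheta_l$ do not depend on $\gamma$. A violation of (H1) therefore has the form
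$$\Theta_a=h_0\qquad\text{or}\qquad\Theta_a\pm\Theta_b=h_0,$$
with $h_0$ in a fixed finite set. The first relation leaves finitely many $\gamma$.

For the second, define the nonconstant even polynomial
$$R(z)=P\!\left(\frac{z^2-(k-2)^2}{8k}\right).$$
By (16), $R(\Theta_a)=R(\Theta_b)=R(\Theta_a-h_0)$. If $h_0\ne0$, the polynomial $R(z)-R(z-h_0)$ is nonzero, so there are finitely many possibilities for $\Theta_a$. If $h_0=0$, then $\lambda_a=\lambda_b$ is a root of $dP/d\lambda$. In both cases only finitely many $\gamma$ occur.

Let $\mathcal E$ consist of these values and $\pm1$. Theorem 1 applies outside $\mathcal E$.

For a mirror bush, the antiunitary involution $\delta_j\mapsto-\bar\delta_{s+1-j}$ preserves the Bloch condition and commutes with the matrix in (4). That matrix is therefore real symmetric in a suitable constant basis. The block is then Hamiltonian, so $\mathcal G\subset Sp(2m)$. ∎

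## V. Some additional examples

We now show that in several standard cases no exceptions other than $\gamma=\pm1$ are needed.

### A. Bushes of periods three and four in the FPU-$\alpha$ chain

Let $k=3$, and consider B$[\hat a^3]$, B$[\hat a^4,\hat\imath]$ and B$[\hat a^4]$. The first two are the multidimensional examples worked out in [2].

Let $\gamma\ne\pm1$ be a root of unity, and put $\kappa=2-\gamma-\gamma^{-1}\in(0,4)$. Denote the eigenvalues of $D^\dagger\operatorname{diag}(c_j)D$ by $\Lambda$. Equations (14), (15) and (7) give:

| $m$ | $(c_0,\dots,c_{m-1})$ | $\chi$ | characteristic equation | $\Theta^2$ | values of $\vartheta^2$ |
|---|---|---|---|---|---|
| 3 | $(2,-1,-1)$ | 3 | $\Lambda(\Lambda^2-9)=2\kappa$ | $1+16\Lambda$ | $49,\ -47$ |
| 4 | $(1+\sqrt2,-1,1-\sqrt2,-1)$ | 4 | $\Lambda(\Lambda-4)(\Lambda+2)^2=\kappa$ | $1+12\Lambda$ | $49,\ -23$ |

In both cases there is a root $\Lambda_1\in(m,m+\frac12)$, a root $\Lambda_2\in(-1,0)$ and a root in $(-3,-2)$. For $m=4$ there is one more in $(-2,-1)$. Thus $7<\Theta_1<8$, the number $\Theta_2$ is imaginary or lies in $[0,1)$, and the other $\Theta_a$ are imaginary. The $\Theta_a^2$ differ from each other and from the $\vartheta_l^2$.

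All $\Theta_a$ and $\vartheta_l$ are algebraic integers whose squares are congruent to 1 modulo 2. Hence they are congruent to 1 modulo any prime above 2. None of them is zero, no signed sum of three of them is zero, and a signed sum of two that is an integer is even.

No $\Theta_a$ is an integer, so none is rational. Comparing imaginary parts now excludes every violation of (H1) except $\Theta_1\pm\Theta_2\in\mathbb Z$ with real $\Theta_2$. By parity and the bounds above, this could only be $\Theta_1+\Theta_2=8$. That relation would give
$$\frac{\Lambda_1-m}{\Theta_1+7}=\frac{|\Lambda_2|}{1+\Theta_2},\qquad\text{and hence}\qquad\Lambda_1-m>|\Lambda_2|.$$
But the characteristic equations give $18(\Lambda_1-3)<9|\Lambda_2|$ for $m=3$, and $144(\Lambda_1-4)<20|\Lambda_2|$ for $m=4$.

Therefore, for these bushes, **Theorem 2 holds with $\mathcal E=\{1,-1\}$**. In particular, the two $4\times4$ systems obtained in [2] for B$[\hat a^4,\hat\imath]$ with $N=12$ have group $Sp(8)$ along generic trajectories.

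### B. Bushes containing the $\pi$-mode in the FPU-$\beta$ chain

**Theorem 3.** *Let $f$ be any cubic polynomial, let $m\ge4$ be even, and let $\gamma\ne\pm1$ be a root of unity. Along every generic trajectory the block (4) is unsplittable. Its Galois group is $SL(2m)$ for* B$[\hat a^m]$ *and $Sp(2m)$ for* B$[\hat a^m,\hat\imath]$.

We need an arithmetic lemma.

**Lemma 2.** *Let $\zeta\ne\pm1$ be a root of unity and $u=\zeta+\zeta^{-1}$. Then $13-6u$ is not a square in $\mathbb Q(u)$.*

**Proof.** Let $\zeta=e^{iq}$ have order $p$. Suppose that $w^2=13-6u$ with $w\in\mathbb Q(u)$, so that $w\in\mathbb Z[\zeta]$. We first show that $u^2\equiv0\pmod 2$.

If $4\nmid p$, the ring $\mathbb Z[\zeta]/2$ has no nilpotents. Hence $w\equiv1\pmod2$ and $w^2\equiv1\pmod4$, which gives $u\equiv0\pmod2$.

If $4\mid p$, write $w=\alpha+\zeta\beta$ with $\alpha,\beta\in\mathbb Z[\zeta^2]$. Then
$$\alpha^2+\zeta^2\beta^2=13,\qquad\zeta\alpha\beta=-3u.$$
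It is enough to show that $\beta^2\equiv0\pmod2$.

Suppose that $8\nmid p$. Then $\zeta^2=-\eta^2$ for a root of unity $\eta\in\mathbb Z[\zeta^2]$, and
$$13=(\alpha-\eta\beta)^2+2\eta\beta(\alpha-\eta\beta).$$
Since $\mathbb Z[\zeta^2]/2$ has no nilpotents, $\alpha-\eta\beta\equiv1\pmod2$. Reduction modulo 4 gives $\beta\equiv0\pmod2$.

Suppose that $8\mid p$. Then $\mathbb Z[\zeta^2]=\mathbb Z[\zeta^4]\oplus\zeta^2\mathbb Z[\zeta^4]$, and all squares lie in the first summand modulo 2. The equation $\alpha^2+\zeta^2\beta^2=13$ gives $\beta^2\equiv0\pmod2$.

Thus $\cos2q=u^2/2-1$ is an algebraic integer. All its conjugates lie in $[-1,1]$, so it equals $0$ or $\pm1$. Hence $p=4$ or $p=8$. But $13$ is not a square in $\mathbb Q$, and $13\pm6\sqrt2$ has norm $97$. ∎

**Proof of Theorem 3.** Take $c_j=(-1)^j$, for which $\chi=4$ and $B=\frac34D^\dagger D$. Put
$$w(\zeta)=\sqrt{13-6(\zeta+\zeta^{-1})}.$$
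The numbers $\Theta_a$ are $2w(\zeta_a)$ with $\zeta_a^m=\gamma$. The numbers $\vartheta_l$ are of the form $2w(\zeta)$ with $\zeta^m=1$.

The values $w(1)=1$ and $w(-1)=5$ are rational. By Lemma 2, every other value is conjugate to its negative, and so has trace zero over $\mathbb Q$.

Suppose that one of the expressions in (H1) is rational. Discard its rational term, if there is one. The remaining sum is rational and has trace zero, so it vanishes. It has one, two or three terms.

- One term is impossible, since $w\ge1$.
- Two terms would give $\zeta'=\zeta^{\pm1}$ for the two waves involved, and hence $\gamma=\pm1$.
- Three terms are impossible, since each $w$ is congruent to 1 modulo any prime above 2.

Thus (H1) holds. Condition (H2) and the symplectic structure of mirror blocks were established in Sec. IV C. It remains to exclude $Sp(2m)$ for B$[\hat a^m]$.

For this bush the eigenspaces of $A$ are the line $\mathbb Cc$ and planes $E_\mu$. Accordingly,
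$$U=U_c\oplus\bigoplus_\mu U_\mu\otimes E_\mu,$$
where $U_c$ consists of the solutions parallel to $c$, and $U_\mu$ is the solution space of the scalar equation with $\lambda=\mu$. The trace argument and Step 2 show that the $U_\mu$ are pairwise inequivalent irreducible Galois modules.

Choose $\xi$ whose component in each $U_\mu\otimes E_\mu$ has rank two. Its Galois orbit then spans $U$ modulo $U_c$. If $\ell(c)=0$, then $U_c\subset U_{ab}(\ell)$. Claim A therefore gives the implication
$$\ell(c)=0,\quad\xi\in U_{ab}(\ell)\quad\Longrightarrow\quad\ell=0. \tag{17}$$

Suppose that $\mathcal G^\circ=Sp(2m)$. The exterior square then has an invariant line over $\bar K$. Claim C gives a line stable under $S$ and all $\nu_\sigma$. Stability under $S$ means that it is spanned by a skew matrix
$$\operatorname{diag}(t_1\omega,\dots,t_m\omega),\qquad\omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
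Stability under $\nu=\nu_\sigma$ gives $t_b\nu_{ab}\omega+t_a\omega\nu_{ba}^{\mathsf T}=0$ for $a\ne b$. Hence
$$t_bZ_{ab}+t_a\,\omega Z_{ba}^{\mathsf T}\omega^{-1}$$
is fixed by $\mathcal N$.

We have $\omega(Y_b^{-1}EY_a)^{\mathsf T}\omega^{-1}=-Y_a^{-1}EY_b$. The displayed matrix is thus a primitive of the kind in Claim B, with $\ell=t_b\ell_{ab}-t_a\ell_{ba}$. Also $\ell(c)=0$, because $C(c)$ is diagonal. By Claim B and (17),
$$t_b\ell_{ab}=t_a\ell_{ba}.$$

Take $\zeta_b/\zeta_a=\eta=e^{2\pi i/m}$. By (15), the forms $\ell_{ab}$ and $\ell_{ba}$ are nonzero multiples of $\sum_j(-\eta)^j\xi_j$ and $\sum_j(-\eta)^{-j}\xi_j$. For $m\ge4$ these are linearly independent on the bush. Hence $t_a=0$ for every $a$, a contradiction. ∎

## VI. Conclusion

The theorems of [2] bound the size of the subsystems in the stability analysis of a bush from above. Theorem 1 supplies the matching lower bound, and it allows time-dependent transformations built from the motion by algebraic operations, quadratures and linear equations of lower order. Its hypotheses involve only finitely many derivatives of the forces at one point.

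For every nonlinear polynomial chain and every dihedral bush of dimension at least two, Theorem 2 shows that all but a bounded number of the Bloch blocks are unsplittable along almost every trajectory. For cubic forces and bushes containing the $\pi$-mode, Theorem 3 determines the group of every block with $\gamma\ne\pm1$.

The results do not cover nongeneric trajectories. Nor do they exclude transcendental transformations, such as those of Floquet or KAM theory. Outside the cases of Sec. V, the exceptional set $\mathcal E$ is shown to be finite but is not determined. The example in Sec. II B shows that it cannot be omitted altogether.
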